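\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\dd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\In}{\mathrm{in}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Quantized wave relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free boson is quantized on arbitrary compact regions without trapped light rays, in every dimension and signature, with no condition on the causal type or the regularity of the boundary. The phase space of each hypersurface has a canonical Hilbert completion, in which the closure of the evolution relation of every such region is Lagrangian. This provides polarizations, chosen once for each hypersurface, that are transversal to all these relations, and solves a problem left open by Cattaneo and Mnev. The resulting Fock space amplitudes are unique and obey a projective gluing law, also for cuts with corners such as triangulations. Conversely, unless closed light rays fill an open set, a light ray trapped in the interior rules out every Lagrangian boundary condition that is well posed in the energy space.
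\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this note is to quantize the wave equation on compact regions whose boundary has no definite causal type, and to prove a gluing law for the resulting amplitudes. Such a region has no Hamiltonian evolution, so the object to be quantized is its evolution relation. The necessary notions are defined as we go along.

Let $(X,g)$ be a pseudo-Riemannian manifold of dimension $m\geq2$ and let $V$ be a real smooth function on it, for instance a mass term. The action on a compact region $M\subset X$ is
\[
S_M[\phi]=\frac12\int_M\big(g^{-1}(d\phi,d\phi)-V\phi^2\big),
\]
with integrals taken against the metric volume. The field equation is $P\phi=0$, where $P=\operatorname{div}\operatorname{grad}+V$. In the approach of \cite{CMR}, a hypersurface $\Sigma$ carries a weakly symplectic space $\Phi_\Sigma$ of smooth boundary fields. The boundary values of smooth solutions on $M$ form an isotropic subspace $L_M\subset\Phi_{\dd M}$, the evolution relation.

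Cattaneo and Mnev \cite{CM} proved, for $V=0$, that $L_M$ is Lagrangian for smooth compact domains in the Minkowski plane whose boundary has finitely many light-like points, all of non-zero curvature. They conjectured an extension to higher dimensions. They pointed out that this would lead to a quantum theory on compact domains if one could find an appropriate polarization. In view of a counterexample on the Misner space, they also suggested that the Lagrangian property singles out the reasonable spacetimes.

To be of use for gluing, a polarization must belong to the hypersurface alone, and yet be transversal to the relations of all regions on either side of it. The Dirichlet polarization fails already for a disk in the Minkowski plane \cite[Sections 5.1, 5.2]{CM}. A Fock polarization requires a Hilbert completion of $\Phi_\Sigma$. But even when $L_M$ is known to be Lagrangian, its closure in a given completion need not be: this is a question of the same nature as essential self-adjointness.

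We solve the problem as follows. Call a compact set \emph{non-trapping} if it contains no inextendible null geodesic. All compact subsets of $\RR^{p,q}$, and of strongly causal spacetimes, are non-trapping.

\begin{thm*}
The phase space of every compact hypersurface $\Sigma$ has a strongly symplectic Hilbert completion $\HH_\Sigma$, which depends only on the germ of $g$ along $\Sigma$ and is the same for both sides. Choose any compatible complex structure (polarization) on each $\HH_\Sigma$, and let $\FF_\Sigma$ be the Fock space. Then, for every non-trapping compact region $M$:
\begin{enumerate}[(i)]
\item The closure of $L_M$ in $\HH_{\dd M}$ is Lagrangian and transversal to the polarization. Gluing of regions corresponds to composition of these closed relations.
\item There is a unique amplitude $Z_M$ on the coherent states of $\FF_{\dd M}$ which is invariant under the Weyl operators of $L_M$ and equals $1$ on the vacuum.
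\item If $M$ is cut into pieces, with or without corners, then the sum over intermediate states of the product of their amplitudes, divided by its value on the vacuum, converges to $Z_M$ as the cutoff on the sum is removed. The corresponding statement holds in the presence of sources.
\end{enumerate}
Finally, suppose that closed null geodesics do not fill an open set of null directions. Then every region in $X$ has a Lagrangian boundary condition that is well posed in the energy space if and only if every compact subset of $X$ is non-trapping.
\end{thm*}

The precise statements are Theorems \ref{thm:L}, \ref{thm:Z}, \ref{thm:glue} and \ref{thm:trap} and Proposition \ref{prop:comp}. Boundaries and cuts may change causal type in an arbitrarily degenerate way, may contain light-like pieces, and need not be manifolds.

The closest earlier work on the quantum side is Oeckl's holomorphic quantization \cite{Oe1}; see also \cite{Oe2,CO}. It takes Hilbert phase spaces, Lagrangian relations and their composition as axioms, and proves gluing under an additional integrability assumption. In \cite{Oe1} it is applied to three special families of space-like or time-like hypersurfaces in Minkowski space. The Gaussian form of the amplitudes below is taken from that theory. What we add is the construction of its classical input for general regions, and a gluing theorem that needs no integrability assumption. The Lorentzian functor of Kontsevich and Segal \cite{KS} concerns globally hyperbolic cobordisms with space-like boundary. For gluing in Riemannian signature, see \cite{KMW}.

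Several tools are borrowed. Lemma \ref{lem:compl} is essentially a result of Verch \cite{Ve}. The Green operator rests on the theory of Duistermaat and H\"ormander \cite{DH}, with complex absorption as in \cite{Va}. The use of a Calder\'on projector is modelled on the elliptic case, and our treatment of corners is suggested by the multi-trace formalism of Claeys and Hiptmair \cite{CH}. It is also known that Cauchy data are Lagrangian, under a Fredholm hypothesis, in the quotient of the maximal by the minimal domain \cite{BF}. That quotient belongs to one side of the boundary. The main point here is to start from two-sided germs of finite energy, on which the Calder\'on projectors of all non-trapping regions are bounded.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:bdry} constructs $\HH_\Sigma$ and defines regions and their decompositions.
\item Section \ref{sec:ex} computes $\HH_\Sigma$ in space-like, time-like and light-like examples.
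\item Section \ref{sec:class} proves the Lagrangian property and the composition law.
\item Section \ref{sec:quant} constructs the amplitudes and proves the gluing theorem.
\item Section \ref{sec:trap} proves the converse statement on trapped light rays.
\item Section \ref{sec:rem} compares the result with canonical quantization and comments on its scope.
\end{itemize}

\section{Free boson of finite energy: boundary structures}\label{sec:bdry}
Functions are real unless stated otherwise. The symbol $L^\perp$ denotes the symplectic orthogonal, and $L$ is Lagrangian if $L=L^\perp$.

\subsection{Hypersurfaces and phase spaces}
For $U\subset X$ open, the fields of \emph{finite energy} are
\[
\DD(U)=\{u\in H^1_{\rm loc}(U)\;|\;Pu\in L^2_{\rm loc}(U)\}.
\]
Those supported in a compact set $K$ form a Hilbert space $\DD_K$, with squared norm $\|u\|_{H^1}^2+\|Pu\|_{L^2}^2$. Multiplication by a test function $\chi$ is continuous on these spaces, since $[P,\chi]$ has order one. By Friedrichs' lemma on mollifiers, every element of $\DD_K$ is a limit in this norm of test functions supported in any given neighborhood of $K$. Hence
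\begin{equation}\label{sym}
\int_U(v\,Pu-u\,Pv)=0
\end{equation}
whenever one of $u,v\in\DD(U)$ has compact support.

By a \emph{hypersurface} we mean a compact set $\Sigma\subset X$ together with an \emph{inner side} $\Sigma^\In$. This is a measurable subset of an open neighborhood $U$ of $\Sigma$ whose indicator function is locally constant on $U\setminus\Sigma$. We allow $U$ to shrink, and we identify sides that differ by a set of measure zero. The complementary side defines the opposite hypersurface $\bar\Sigma$. Closed cooriented smooth hypersurfaces are examples, and so is the frontier of any compact set.

For $u,v\in\DD(U)$, one of them compactly supported, put
\begin{equation}\label{omega}
\omega_\Sigma(u,v)=\int_{\Sigma^\In}(v\,Pu-u\,Pv).
\end{equation}
If $u$ vanishes near $\Sigma$, this is zero, by (\ref{sym}) applied to $1_{\Sigma^\In}u$. So $\omega_\Sigma$ is a form on germs along $\Sigma$. Also $\omega_{\bar\Sigma}=-\omega_\Sigma$, again by (\ref{sym}).

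Let $B_\Sigma$ be the quotient of the space of germs by the kernel of $\omega_\Sigma$, and let $\pi_\Sigma$ be the projection. For a compact neighborhood $K$ of $\Sigma$, the form (\ref{omega}) is bounded on $\DD_K$, so $B_\Sigma$ is a Hilbert quotient of $\DD_K$. Cutoff functions show that its topology does not depend on $K$. The image $\Phi_\Sigma$ of the smooth germs is dense in $B_\Sigma$. For smooth $\Sigma$, Green's formula identifies (\ref{omega}) with $\int_\Sigma(v*du-u*dv)$, so $\Phi_\Sigma$ is the reduced phase space of \cite{CM}.

\subsection{Hilbert completion, polarizations}
The form on $B_\Sigma$ is in general only weakly non-degenerate. On a Hilbert space with a bounded skew form $\omega$, a \emph{polarization} is a bounded operator $J$ with $J^2=-1$ such that
\[
(x,y):=\omega(x,Jy)
\]
is an inner product defining the topology. Its existence implies that $\omega$ is strongly non-degenerate.

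\begin{lemma}[cf.\ \cite{Ve}]\label{lem:compl}
A real Hilbert space $B$ with a bounded, weakly non-degenerate skew form $\omega$ embeds continuously and densely in a Hilbert space $\hat B$, to which $\omega$ extends, with the following properties.
\begin{enumerate}[(i)]
\item $\hat B$ admits a polarization.
\item Let $T:B_1\to B_2$ and $T^\dagger:B_2\to B_1$ be bounded, with $\omega_2(Tx,y)=\omega_1(x,T^\dagger y)$. Then $T$ extends to a bounded operator $\hat B_1\to\hat B_2$.
\item As a topological vector space, $\hat B$ depends only on $\omega$ and the topology of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega(x,y)=(Ax,y)_B$. The operator $A$ is skew-adjoint and injective. So $A=J|A|$, where $J$ is orthogonal, commutes with $|A|$ and satisfies $J^2=-1$. Let $\hat B$ be the completion for the inner product $(|A|x,y)_B=\omega(x,Jy)$. Both $J$ and $\omega$ extend, which gives (i).

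In (ii) we have $A_2T=(T^\dagger)^*A_1$, and therefore
\[
(T^*|A_2|T)^2\leq\|T\|^2\,T^*|A_2|^2T\leq\|T\|^2\|T^\dagger\|^2|A_1|^2.
\]
The square root is operator monotone, so $T^*|A_2|T\leq\|T\|\|T^\dagger\|\,|A_1|$. This is the required bound. For (iii), apply (ii) to the identity map and two equivalent inner products.
\end{proof}

We define $\HH_\Sigma=\hat B_\Sigma$. Thus $\Phi_\Sigma\subset B_\Sigma\subset\HH_\Sigma$, with dense inclusions, and $\HH_{\bar\Sigma}$ is the same space with the opposite form. None of these spaces depends on $V$. From now on a polarization $J_\Sigma$ is fixed arbitrarily for each hypersurface, subject to $J_{\bar\Sigma}=-J_\Sigma$.

\subsection{Regions and evolution relations}
A \emph{region} is a compact set $M\subset X$ together with a partition of $U\setminus M$ into finitely many open sets $E_j$, the \emph{ends}, where $U$ is an open neighborhood of $M$ which may be shrunk. The frontier $\Sigma_j$ of $E_j$ in $U$, with inner side $U\setminus E_j$, is a hypersurface contained in $M$. We call the $\Sigma_j$ the boundary hypersurfaces of $M$. For a manifold with boundary, take as ends the outer collars of the boundary components. In general, different $\Sigma_j$ may intersect.

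We write $\Phi_{\dd M}$, $B_{\dd M}$, $\HH_{\dd M}$, $\omega$ and $J$ for the direct sums over $j$, and put $\pi_Mu=(\pi_{\Sigma_j}u)_j$. From (\ref{sym}) and (\ref{omega}) we get
\begin{equation}\label{green}
\omega(\pi_Mu,\pi_Mv)=\int_M(v\,Pu-u\,Pv),\qquad u,v\in\DD(U).
\end{equation}
The smooth and the finite energy evolution relations are
\begin{align*}
L_M&=\{\pi_Mu\;|\;u\in C^\infty(U),\ Pu=0\text{ on }M\},\\
L_M^\fin&=\{\pi_Mu\;|\;u\in\DD(U),\ Pu=0\text{ a.e.\ on }M\}.
\end{align*}
Both are isotropic by (\ref{green}). For a manifold with boundary, $L_M$ is the relation of \cite{CM}. We denote by $\hat L_M$ the closure of $L_M$ in $\HH_{\dd M}$.

\subsection{Decompositions}\label{ss:dec}
A \emph{decomposition} of $M$ is a finite family of regions $M_i$ with union $M$ such that:
\begin{enumerate}[(A)]
\item the $M_i$ overlap only in sets of measure zero;
\item the list of their boundary hypersurfaces consists of those of $M$ and of opposite pairs $\Gamma_a,\bar\Gamma_a$, called the \emph{cuts};
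\item near each cut, each end of $M$ lies on one side of that cut.
\end{enumerate}
With $\KK=\bigoplus_a\HH_{\Gamma_a}$ we then have
\begin{equation}\label{split}
\bigoplus_i\HH_{\dd M_i}=\HH_{\dd M}\oplus\KK\oplus\bar\KK,
\end{equation}
where the bar reverses $\omega$ and $J$. A field $u$ defined near $M$ has boundary values of the form $(\pi_Mu,k,k)$ in this space.

The usual cutting of a manifold into pieces along disjoint closed interior hypersurfaces is a decomposition. Cuts with corners are included as follows. Let $M_1,\dots,M_n\subset M$ be the closures of their interiors $O_i$, with the $O_i$ disjoint and with frontiers of measure zero. Give $M_i$ the single end $X\setminus M_i$, and give
\[
M_0=M\setminus(O_1\cup\dots\cup O_n)
\]
the ends $E_j$ and $O_i$. Then $M_0,\dots,M_n$ is a decomposition. If the $M_i$, $i\geq 1$, are the top-dimensional simplices of a smooth triangulation of $M$, then $M_0$ is its codimension one skeleton. It has no volume, and $L^\fin_{M_0}$ expresses only that the data on the various cells come from a single field.

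\section{Examples of Hilbert phase spaces}\label{sec:ex}
Write $(\phi,\phi_n)$ for the value and the normal derivative of a field on $\Sigma$.

\subsection{Space-like hypersurfaces}
Let $\Sigma$ be smooth and space-like in a Lorentzian manifold. By the energy estimate and the solvability of the Cauchy problem, $B_\Sigma=H^1(\Sigma)\oplus L^2(\Sigma)$. Use the squared norm $\|\Lambda\phi\|^2+\|\phi_n\|^2$, where $\Lambda=(1+\Delta_\Sigma)^{1/2}$ and $\Delta_\Sigma\geq0$ is the Laplacian. Then $|A|=\Lambda^{-1}$, and the squared norm of $\HH_\Sigma$ is
\[
\|\Lambda^{1/2}\phi\|^2+\|\Lambda^{-1/2}\phi_n\|^2.
\]
So $\HH_\Sigma=H^{1/2}\oplus H^{-1/2}$ is the usual one-particle space, and the $J$ of Lemma \ref{lem:compl} is the instantaneous vacuum of unit mass.

\subsection{Time-like hypersurfaces}
On $\RR\times T^{m-1}$, with coordinates $(x;t,y)$, take $P=\dd_x^2-\dd_t^2+\sum\dd_{y_i}^2$ and $\Sigma=\{x=0\}$. For the mode $e^{i(\tau t+\eta y)}$ put
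\[
r=\tau^2-|\eta|^2,\qquad \mu=(r^2+1+\tau^2+|\eta|^2)^{1/4}.
\]
In the variable $\xi$ dual to $x$, the energy norm has weight $w(\xi)=\xi^4+(1-2r)\xi^2+\mu^4$. As $w$ is even, the squared quotient norm is $|\hat\phi|^2/I_0+|\hat\phi_n|^2/I_2$, where $I_k=\frac1{2\pi}\int\xi^kw^{-1}d\xi$. The substitution $\xi\mapsto\mu^2/\xi$ gives $I_2=\mu^2I_0$. Hence the squared norm of $\HH_\Sigma$ is
\[
\sum_{\tau,\eta}\big(\mu|\hat\phi|^2+\mu^{-1}|\hat\phi_n|^2\big).
\]
Away from the light cone, $\mu\sim|r|^{1/2}$ is the normal wave number of a propagating mode, or the decay rate of an evanescent one.

\subsection{Light-like hypersurfaces}
With the same $\Sigma$, take $P=2\dd_x\dd_t+\sum\dd_{y_i}^2$. Then $\omega_\Sigma(\phi,\psi)=\pm2\int_\Sigma\psi\,\dd_t\phi$, so the transversal derivative and the modes with $\tau=0$ drop out. The operator $A$ is diagonal in the remaining modes, and the squared norm of $\HH_\Sigma$ is $\sum2|\tau||\hat\phi|^2$. This is the one-particle space of light-front quantization.

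\section{Wave equation on non-trapping regions}\label{sec:class}
\subsection{Evolution relation: main theorem}
Let $N_M=\{u\in\DD_M\,|\,Pu=0\}$ be the space of solutions supported in $M$. It vanishes, for instance, when $X$ is globally hyperbolic. A \emph{source} is a function $f\in L^2(M)$ orthogonal to $N_M$.

\begin{thm}\label{thm:L}
Let $M$ be a non-trapping region.
\begin{enumerate}[(i)]
\item $N_M$ is finite-dimensional. For every source $f$ there is a field $u$ of finite energy near $M$ with $Pu=f$ on $M$.
\item $L_M^\fin$ is Lagrangian in $B_{\dd M}$, has a Lagrangian complement, and contains $L_M$ as a dense subspace.
\item $\hat L_M$ is Lagrangian in $\HH_{\dd M}$. Moreover,
\[
\HH_{\dd M}=\hat L_M\oplus J\hat L_M,\qquad \HH_{\dd M}\otimes\CC=(\hat L_M\otimes\CC)\oplus\ker(J-i),
\]
and the first sum is orthogonal.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:L}}
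Fix an auxiliary Riemannian metric. The Hamilton field of $g^{-1}(\xi,\xi)/|\xi|$ induces a local flow on the null directions in the cosphere bundle, which we call the \emph{null flow}. Its orbits project to the null geodesics. A compact set is non-trapping exactly when no complete orbit lies over it. In that case no half-orbit lies over it either, since its limit set would contain a complete orbit. Small compact neighborhoods of a non-trapping set $M$ are non-trapping: complete orbits over shrinking neighborhoods would accumulate on one over $M$.

\begin{lemma}\label{lem:G}
$N_M$ is finite-dimensional and consists of smooth functions. Let $\Pi$ be the $L^2$-projection onto it. There are arbitrarily small neighborhoods $U$ of $M$ with a bounded operator $G:L^2(U)\to H^1(U)$ which is symmetric in $L^2(U)$, maps test functions to smooth functions, and satisfies $PG=1-\Pi$.
\end{lemma}

\begin{proof}
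Let $K$ be a non-trapping compact neighborhood of $M$. Embed a neighborhood of $K$ in a closed $m$-manifold $Y$ and extend the volume density. Using a cutoff, choose a real symmetric second order operator $P_0$ on $Y$ which equals $P$ near $K$. Let $\Delta=d^*d$ be the Laplacian of a Riemannian metric and this density. Choose a smooth $\psi\geq0$ with zero set $K$ and put, on complex functions,
\[
\tilde P=P_0+i\psi(1+\Delta)\psi.
\]
This operator equals its transpose. It is elliptic except at the null covectors over $K$, and its principal symbol $p$ satisfies $\operatorname{Im}p\geq0$.

We use the following propagation theorem (\cite[Proposition 3.5.1]{H1}; see also \cite[Theorem E.47]{DZ}). Suppose that $\operatorname{Im}p\geq0$ and that a distribution $u$ satisfies $\tilde Pu\in H^s$. If $u$ is microlocally in $H^{s+1}$ at the final point of a null bicharacteristic segment of $\operatorname{Re}p$, then it is so along the segment.

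Every null bicharacteristic starting over $K$ reaches the elliptic set. Thus, for all real $s$, $\tilde Pu\in H^s(Y)$ implies $u\in H^{s+1}(Y)$. The closed graph theorem gives $\|u\|_{s+1}\leq c_s(\|\tilde Pu\|_s+\|u\|_s)$. So $\ker\tilde P$ consists of smooth functions. By Rellich's lemma it is finite-dimensional, and
\begin{equation}\label{apriori}
\|u\|_{s+1}\leq c'_s\|\tilde Pu\|_s\quad\text{for $u$ orthogonal to }\ker\tilde P.
\end{equation}

If $\tilde Pu=0$, then $0=\operatorname{Im}\int\bar u\tilde Pu=\|\psi u\|_1^2$. Hence $\ker\tilde P=N_K\otimes\CC$. The finite-dimensional spaces $N_K$ decrease to $N_M$ as $K$ shrinks, so we may assume that $N_K=N_M$.

Let $f\in L^2(Y)$. By (\ref{apriori}) with $s=-1$, the functional $\tilde Pv\mapsto\int(f-\Pi f)v$, for smooth $v$, is well defined and bounded in the $H^{-1}$ norm. The Hahn--Banach theorem gives $u\in H^1$ with $\tilde Pu=f-\Pi f$. Let $\tilde Gf$ be the unique such $u$ orthogonal to $N_M$. Then $\tilde G:L^2\to H^1$ is bounded by (\ref{apriori}), and it preserves smoothness. For smooth $f,f'$, the expression $\int f'\tilde Gf=\int(\tilde P\tilde Gf')\tilde Gf$ is symmetric in $f$ and $f'$.

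Take for $U$ the interior of $K$, where $\tilde P=P$ is real. For real $f\in L^2(U)$, extended by zero, set $Gf=\operatorname{Re}\tilde Gf|_U$.
\end{proof}

Fix such $U$ and $G$, and a compact neighborhood $K_0\subset U$ of $M$. Every element of $B_{\dd M}$ has the form $[\bu]=(\pi_{\Sigma_j}u_j)_j$ for a tuple $\bu=(u_j)$ of elements of $\DD_{K_0}$. Put
\[
h_\bu=\sum_j1_{E_j}Pu_j\;\in L^2(U).
\]
The boundary enters only through multiplication by $1_{E_j}$ in $L^2$, which explains why its geometry plays no role. Since $h_\bu$ vanishes on $M$, we have $\Pi h_\bu=0$ and $PGh_\bu=h_\bu$. So $Gh_\bu$ has finite energy and solves the wave equation on $M$.

\begin{lemma}\label{lem:C}
The formula $C[\bu]=\pi_MGh_\bu$ defines a bounded operator on $B_{\dd M}$, and
\begin{equation}\label{C}
\omega(Cb,b')=\omega(b,(1-C)b'),\qquad C^2=C.
\end{equation}
\end{lemma}

\begin{proof}
Since $E_j$ is the inner side of $\bar\Sigma_j$,
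\begin{align*}
\omega(\pi_MGh_\bu,[\bv])&=-\sum_j\int_{E_j}\big(v_jh_\bu-Gh_\bu\cdot Pv_j\big)\\
&=\int_Uh_\bv\,Gh_\bu-\sum_j\int_{E_j}v_jPu_j.
\end{align*}
Subtract the same identity with $\bu$ and $\bv$ exchanged. The terms containing $G$ on the right cancel, leaving
\[
\omega(\pi_MGh_\bu,[\bv])+\omega([\bu],\pi_MGh_\bv)=\omega([\bu],[\bv]).
\]
If $[\bu]=0$, this forces $\pi_MGh_\bu=0$. So the bounded map $\bu\mapsto\pi_MGh_\bu$ descends to the quotient, and the first identity in (\ref{C}) holds. The range of $C$ lies in the isotropic space $L_M^\fin$. Hence $0=\omega(Cb,Cb')=\omega(b,(1-C)Cb')$ for all $b,b'$, which gives $C^2=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
For (i), take $u=Gf$.

By (\ref{C}), $(\ran C)^\perp=\ker(1-C)=\ran C$, and likewise with $1-C$ in place of $C$. So $\ran C$ and $\ker C$ are complementary Lagrangians. The isotropic space $L_M^\fin$ contains $\ran C$ and must therefore equal it. Next, approximate $h_\bu$ in $L^2$ by test functions $h_n$ on the open set $U\setminus M$. The functions $Gh_n$ are smooth and satisfy $PGh_n=h_n$. Thus $\pi_MGh_n\in L_M$ and $\pi_MGh_n\to C[\bu]$ in $B_{\dd M}$. This proves (ii).

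By (\ref{C}) and Lemma \ref{lem:compl}, $C$ extends to a bounded operator on $\HH_{\dd M}$, which still satisfies (\ref{C}). Its range is again a closed Lagrangian subspace. It contains $C(B_{\dd M})$, and hence $L_M$, as a dense subspace, so it equals $\hat L_M$.

Since $(x,Jl)=-\omega(x,l)$, the metric orthogonal of $J\hat L_M$ is $\hat L_M^\perp=\hat L_M$. This gives the first decomposition in (iii). The second follows from the first, because $Jl+il\in\ker(J-i)$ for all $l\in\hat L_M\otimes\CC$, while $Jl=il$ forces such an $l$ to vanish.
\end{proof}

\begin{remark}
If $v$ solves the wave equation on $M$ and $f$ is a source, then $\int_Mfv=\omega(\pi_MGf,\pi_Mv)$. So the norm of $v$ in $L^2(M)/N_M$ is bounded by a multiple of the norm of $\pi_Mv$ in $\HH_{\dd M}$. Every element of $\hat L_M$ thus determines a weak solution in the interior of $M$, modulo $N_M$. In this sense (iii) says that prescribing the boundary data modulo $\ker(J-i)$ is a uniquely solvable boundary problem.
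\end{remark}

\subsection{Composition}
Consider a decomposition of a non-trapping region $M$. The pieces are non-trapping, so $\bL=\bigoplus_i\hat L_{M_i}$ is Lagrangian in the space (\ref{split}).

\begin{proposition}\label{prop:comp}
$\hat L_M=\{x\in\HH_{\dd M}\;|\;(x,k,k)\in\bL\text{ for some }k\in\KK\}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a cut. By (C), on a small compact neighborhood $K_1\subset U$ of $\Gamma$ the function $1_{\Gamma^\In}$ takes a constant value $\epsilon_j$ on each $E_j$. For $v\in\DD_{K_1}$ put
\[
w_j=\epsilon_jv-G(1_{\Gamma^\In}Pv)\in\DD(U),\qquad[\bw]=(\pi_{\Sigma_j}w_j)_j.
\]
Then $Pw_j=0$ on $E_j$. Using the symmetry of $G$, we find
\begin{align*}
\omega_\Gamma(Gh_\bu,v)&=\int_Uh_\bu\big(1_{\Gamma^\In}v-G(1_{\Gamma^\In}Pv)\big)\\
&=\sum_j\int_{E_j}w_jPu_j=-\omega([\bu],[\bw]).
\end{align*}
Hence $[\bu]\mapsto\pi_\Gamma Gh_\bu$ and $\pi_\Gamma v\mapsto-[\bw]$ are well defined, bounded and symplectically adjoint. By Lemma \ref{lem:compl}, the first of these maps, taken for all cuts, extends to a bounded operator $D:\HH_{\dd M}\to\KK$.

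The field $Gh_\bu$ solves the wave equation on each piece. So $(Cb,Db,Db)\in\bL$ for $b\in B_{\dd M}$, and by continuity for $b\in\HH_{\dd M}$. In particular $(l,Dl,Dl)\in\bL$ for all $l\in\hat L_M$. Conversely, if $(x,k,k)\in\bL$, pairing it with these vectors gives $\omega(x,l)=0$. Thus $x\in\hat L_M^\perp=\hat L_M$.
\end{proof}

\section{Quantization}\label{sec:quant}
\subsection{Spaces of states, amplitudes}
A polarized space $\HH$ is a complex Hilbert space, with $i$ acting as $J$ and with Hermitian product $\langle x,y\rangle=(x,y)+i\omega(x,y)$, linear in $y$. Its Fock space $\FF$ is the closed span of the linearly independent coherent states $e(x)$, $x\in\HH$, where $\langle e(x),e(y)\rangle=e^{\langle x,y\rangle/2}$. The vacuum is $e(0)$. Direct sums go to tensor products, and $\FF_{\bar\Sigma}$ is the conjugate of $\FF_\Sigma$. The unitary Weyl operators are given by
\begin{equation}\label{weyl}
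W(b)e(x)=e^{-\|b\|^2/4-\langle b,x\rangle/2}\,e(x+b),
\end{equation}
and they satisfy $W(a)W(b)=e^{-\frac i2\omega(a,b)}W(a+b)$.

An \emph{amplitude} is a linear functional $Z$ on the span of the coherent states such that the function $Z(x):=Z(e(x))$ is continuous and holomorphic on $\HH$.

For a non-trapping region $M$, let $\sigma_M$ be $+1$ on $\hat L_M$ and $-1$ on $J\hat L_M$. By Theorem \ref{thm:L} this is an antiunitary involution of $\HH_{\dd M}$. Hence $\langle\sigma_Mx,y\rangle$ is a symmetric complex bilinear form.

\begin{thm}\label{thm:Z}
There is exactly one amplitude $Z_M$ with $Z_M(0)=1$ and $Z_M\circ W(l)=Z_M$ for all $l\in L_M$, namely
\begin{equation}\label{Z}
Z_M(x)=\exp\tfrac14\langle\sigma_Mx,x\rangle.
\end{equation}
It is invariant under all $W(l)$, $l\in\hat L_M$. Every amplitude invariant under $L_M$ is a multiple of it.
\end{thm}

\begin{proof}
Invariance under $W(l)$ means that $Z(x+l)=e^{\|l\|^2/4+\langle l,x\rangle/2}Z(x)$. The function (\ref{Z}) satisfies this whenever $\sigma_Ml=l$. Conversely, invariance gives $Z(l)=Z(0)e^{\|l\|^2/4}$ on $L_M$, hence on $\hat L_M$. Since $\HH_{\dd M}=\hat L_M\oplus J\hat L_M$, a holomorphic function is determined by its restriction to $\hat L_M$.
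\end{proof}

For a source $f$, choose $u$ of finite energy with $Pu=f$ on $M$ and define
\begin{equation}\label{Zf}
Z_{M,f}=e^{\frac i2\int_Mfu}\;Z_M\circ W(\pi_Mu).
\end{equation}
This is the formula obtained by shifting the variable in a path integral with the insertion $e^{i\int f\phi}$, cf.\ \cite{Oe2}. It does not depend on $u$. Indeed, if $Pv=0$ on $M$, then (\ref{green}) gives
\[
W(\pi_M(u+v))=e^{-\frac i2\int_Mfv}\,W(\pi_Mv)W(\pi_Mu),
\]
and $Z_M$ is invariant under $W(\pi_Mv)$. The derivatives of $Z_{M,f}$ in $f$ are the correlation functions of the theory.

\subsection{Gluing: main theorem}
Consider a decomposition of a non-trapping region $M$. Amplitudes are in general unbounded functionals, so the sum over intermediate states needs a cutoff. A \emph{cutoff} is a complex linear operator $Q\geq0$ on $\KK$ of finite rank with $\|Q\|<1$. For an amplitude $Z$ on the space (\ref{split}), put
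\begin{equation}\label{tr}
(\tr_QZ)(x)=\int_{\ran Q}Z\big(x,Q^{1/2}k,Q^{1/2}k\big)\,d\nu(k),
\end{equation}
where $\nu$ is the probability measure with density proportional to $e^{-\|k\|^2/2}$. The completeness relation for coherent states reads
\[
\int|e(Q^{1/2}k)\rangle\langle e(Q^{1/2}k)|\,d\nu(k)=\bigoplus_{n\geq0}Q^{\otimes n}.
\]
So (\ref{tr}) is the sum over all states on the cuts, with a weight $Q$ for each particle. By $Q\to1$ we mean strong convergence along any sequence of cutoffs. Such sequences exist since $\KK$ is separable.

A source on $M$ restricts to a source on each piece, because $N_{M_i}\subset N_M$.

\begin{thm}\label{thm:glue}
For every source $f$ on $M$ and every $x\in\HH_{\dd M}$,
\begin{equation}\label{glue}
\lim_{Q\to1}\;\frac{\big(\tr_Q\bigotimes_iZ_{M_i,f}\big)(x)}{\big(\tr_Q\bigotimes_iZ_{M_i}\big)(0)}=Z_{M,f}(x).
\end{equation}
For each cutoff the integrals converge absolutely, the denominator is non-zero, and the quotient has modulus at most $e^{\|x\|^2/4}$.
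\end{thm}

In particular the limit depends neither on the cutoffs, nor on the decomposition, nor on the polarizations of the cuts.

\subsection{Proof of Theorem \ref{thm:glue}}
Let $\sigma=\bigoplus_i\sigma_{M_i}$. Its fixed space is $\bL$, and $\mathbf Z=\bigotimes_iZ_{M_i}$ is given by (\ref{Z}) with $\sigma$ in place of $\sigma_M$. On $\KK\oplus\bar\KK$ the exchange $\iota(k_1,k_2)=(k_2,k_1)$ is an antiunitary involution. Its fixed vectors will be called \emph{diagonal}. We let $Q$ act on both summands, so that it commutes with $\iota$.

\begin{lemma}\label{lem:sys}
Let $x\in\HH_{\dd M}$ and let $\kappa$ be diagonal. The equation
\begin{equation}\label{sys}
(x',\,d+\kappa)=\sigma(x,\,Q\iota d+\kappa)
\end{equation}
has a unique solution $x'\in\HH_{\dd M}$, $d\in\KK\oplus\bar\KK$. The number
\[
q_Q(x,\kappa)=\langle x',x\rangle+\langle d,(1-Q)\kappa\rangle
\]
has real part at most $\|x\|^2$, and tends to $\langle\sigma_Mx,x\rangle$ as $Q\to1$.
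\end{lemma}

\begin{proof}
Since $\sigma$ is isometric and $\|Q\|<1$, the second component of (\ref{sys}) is a fixed point equation for a strict contraction. So there is a unique solution, and it is real linear in $(x,\kappa)$. We write $x'=x'(x,\kappa)$.

Take norms in (\ref{sys}). As $\|Q\iota d+\kappa\|=\|Qd+\kappa\|$, we obtain
\begin{equation}\label{energy}
\|x'\|^2+\big((1-Q^2)d,d\big)+2\big((1-Q)d,\kappa\big)=\|x\|^2.
\end{equation}
In particular $\operatorname{Re}q_Q\leq\|x'\|\|x\|+\frac12(\|x\|^2-\|x'\|^2)\leq\|x\|^2$.

Put $|y|_Q=\|(1-Q)^{1/2}y\|$. For fixed $y$ this tends to zero as $Q\to1$. Since $1-Q^2\geq1-Q$, identity (\ref{energy}) implies
\begin{equation}\label{key}
\|x'\|^2+\big(|d|_Q-|\kappa|_Q\big)^2\leq\|x\|^2+|\kappa|_Q^2.
\end{equation}
Thus $|d|_Q$ stays bounded, and $|\langle d,(1-Q)\kappa\rangle|\leq|d|_Q|\kappa|_Q\to0$. Inequality (\ref{key}) also shows that $x'(0,\kappa)\to0$ for every diagonal $\kappa$.

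It remains to prove that $x'(x,0)\to\sigma_Mx$. Let first $x=l\in\hat L_M$. By Proposition \ref{prop:comp} there is a diagonal $\kappa_l$ with $(l,\kappa_l)=\sigma(l,\kappa_l)$. Subtracting this from (\ref{sys}), taken with $\kappa=0$, gives
\[
(x'-l,\,d-\kappa_l)=\sigma(0,\,Q\iota d-\kappa_l).
\]
Hence $x'(l,0)-l=x'(0,-\kappa_l)\to0$. Finally, $x'(Jx,0)=-Jx'(x,0)$, because $\sigma$ and $\iota$ are antilinear. The claim now follows from $\HH_{\dd M}=\hat L_M\oplus J\hat L_M$.
\end{proof}

\begin{lemma}\label{lem:gauss}
We have $(\tr_Q\mathbf Z)(0)\neq0$. For diagonal $\kappa$,
\[
\big(\tr_Q(\mathbf Z\circ W(0,\kappa))\big)(x)=(\tr_Q\mathbf Z)(0)\cdot e^{q_Q(x,\kappa)/4},
\]
and the integrals converge absolutely.
\end{lemma}

\begin{proof}
Put $R=Q^{1/2}$ and $y=(k,k)$, so that $\|k\|^2/2=\langle\iota y,y\rangle/4$. By (\ref{weyl}), the integrand in (\ref{tr}), including the Gaussian weight, is a fixed multiple of $e^{q(y)/4}$, where
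\[
q(y)=\big\langle\sigma(x,Ry+\kappa),(x,Ry+\kappa)\big\rangle-\|\kappa\|^2-2\langle\kappa,Ry\rangle-\langle\iota y,y\rangle.
\]
This is a holomorphic polynomial of degree two on the range of $Q$ in $\KK\oplus\bar\KK$. We integrate over the diagonal vectors in this range, which are a real form of it. The homogeneous quadratic part of $q$ is its value for $x=0$, $\kappa=0$. On the diagonal, its real part is at most $(\|Q\|-1)\|y\|^2$. So the integrals converge absolutely. Moreover $(\tr_Q\mathbf Z)(0)$ is a non-zero multiple of the inverse square root of a determinant, and the ratio of the two integrals is $e^{q(y_*)/4}$, where $y_*$ is the complex critical point of $q$.

Define $x'$ and $d$ by $(x',d+\kappa)=\sigma(x,Ry_*+\kappa)$. The differential of $q$ at $y_*$ is $2\langle Rd-\iota y_*,\cdot\rangle$. Thus $y_*=R\iota d$, and $x',d$ solve (\ref{sys}). Substituting, we get
\begin{align*}
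q(y_*)&=\langle x',x\rangle+\langle d+\kappa,Q\iota d+\kappa\rangle-\|\kappa\|^2-2\langle\kappa,Q\iota d\rangle-\langle d,Q\iota d\rangle\\
&=\langle x',x\rangle+\langle d,\kappa\rangle-\langle\kappa,Q\iota d\rangle.
\end{align*}
Since $\iota$ is antiunitary and fixes $\kappa$, we have $\langle\kappa,Q\iota d\rangle=\langle d,Q\kappa\rangle$. Hence $q(y_*)=q_Q(x,\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Choose $u$ with $Pu=f$ on $M$, and use this same $u$ in (\ref{Zf}) for every piece. Its boundary values are $(b,\kappa)$, with $b=\pi_Mu$ and $\kappa$ diagonal. By (A),
\[
\bigotimes_iZ_{M_i,f}=e^{\frac i2\int_Mfu}\;\mathbf Z\circ W(0,\kappa)W(b,0).
\]
By (\ref{weyl}) and Lemma \ref{lem:gauss}, the quotient in (\ref{glue}) equals
\[
\exp\Big(\frac i2\int_Mfu-\frac14\|b\|^2-\frac12\langle b,x\rangle+\frac14q_Q(x+b,\kappa)\Big).
\]
By Lemma \ref{lem:sys}, its modulus is at most $e^{\|x\|^2/4}$, and it converges to
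\[
e^{\frac i2\int_Mfu}\,Z_M\big(W(b)e(x)\big)=Z_{M,f}(x).\qedhere
\]
\end{proof}

\section{Trapped light rays}\label{sec:trap}
A Lagrangian subspace $L'\subset B_{\dd M}$ defines a boundary problem for fields of finite energy:
\begin{equation}\label{bvp}
Pu=f\ \text{ on }M,\qquad\pi_Mu\in L'.
\end{equation}
We call $L'$ \emph{well posed} if the Fredholm alternative holds. That is, the solutions for $f=0$ restrict to a finite-dimensional subspace $N'\subset L^2(M)$, and (\ref{bvp}) is solvable for every $f\in L^2(M)$ orthogonal to $N'$. No locality is required of $L'$.

Call $X$ \emph{aperiodic} if the non-periodic points of the null flow are dense among the null directions. This holds, for instance, if there are at most countably many closed null geodesics.

\begin{thm}\label{thm:trap}
\begin{enumerate}[(i)]
\item Every non-trapping region has a well-posed Lagrangian boundary condition.
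\item Suppose that $X$ is aperiodic and that an inextendible null geodesic lies in a compact subset of the interior of $M$. Then $M$ has no well-posed Lagrangian boundary condition.
\end{enumerate}
\end{thm}

Every compact set lies in the interior of a region, so this gives the last assertion of the theorem in the Introduction.

\begin{proof}
(i) Take for $L'$ a Lagrangian complement of $L_M^\fin$. Given a source $f$, we solve (\ref{bvp}) by subtracting from $Gf$ a solution of the homogeneous equation. If $u$ solves (\ref{bvp}) with zero right-hand side, then $\pi_Mu=0$. So $\int_Mfu=\omega(\pi_MGf,\pi_Mu)=0$ for every source $f$, and $u|_M\in N_M$. Conversely, the elements of $N_M$ vanish on the ends and so have zero boundary values. Thus $N'=N_M$.

(ii) Suppose that $L'$ is well posed, and let $\Pi'$ be the $L^2$-projection onto $N'$. Let $G'f\in L^2(M)$ be the solution of (\ref{bvp}) with right-hand side $f-\Pi'f$ that is orthogonal to $N'$. By (\ref{green}) and the isotropy of $L'$, the operator $G'$ is symmetric. It is everywhere defined, hence bounded.

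Let $\chi$ be a test function in the interior of $M$, equal to $1$ on an open neighborhood $O$ of the closure of the trapped geodesic. Choose $Y$, $P_0$ and $\Delta$ as in the proof of Lemma \ref{lem:G}, with $P_0=P$ near $\operatorname{supp}\chi$. Put $\Lambda=(1+\Delta)^{1/2}$ and $\|v\|_s=\|\Lambda^sv\|_{L^2}$.

By the closed graph theorem, $\chi G'\chi$ is bounded from $L^2$ to $H^1$. By symmetry it is bounded from $H^{-1}$ to $L^2$, and by interpolation from $H^{-1/2}$ to $H^{1/2}$. A test function $v$ in $O$ has $\pi_Mv=0$, and $Pv$ is orthogonal to $N'$. So $v=\chi G'\chi Pv+\chi\Pi'v$. Consequently, also for complex $v$,
\begin{equation}\label{half}
\|v\|_{1/2}\leq c\,\big(\|Pv\|_{-1/2}+\|v\|_0\big),\qquad v\in C_c^\infty(O).
\end{equation}

We show that (\ref{half}) fails. The operator $A=\Lambda^{-1/2}P_0\Lambda^{-1/2}$ is symmetric and classical of order one. Over $O$, its null bicharacteristics are those of the null flow, up to orientation. Fix $T>\pi c$. Orbits starting close to the trapped one stay over $O$ for time $T$, and some of them are not periodic. We thus get a null bicharacteristic segment of $A$ over $O$, of duration $T$, which projects injectively to the cosphere bundle.

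Along such a segment there is a normal form \cite[Propositions 26.1.6 and 26.1.3$'$]{H2}. Let $\varepsilon=(0,\dots,0,1)$ and
\[
\Xi=\{(x_1,0;\lambda\varepsilon)\;|\;0\leq x_1\leq T,\ \lambda>0\}\subset T^*\RR^m.
\]
There is a homogeneous canonical transformation, defined near $\Xi$, which takes $\Xi$ to the cone over the segment. There is also an associated classical Fourier integral operator $F$ of order zero, elliptic on $\Xi$, with $AF\equiv FD_1$. Here $D_1=-i\dd_{x_1}$, and $\equiv$ means equality modulo operators that are smoothing microlocally near $\Xi$.

As $A$ is symmetric, $F^*FD_1\equiv F^*AF\equiv D_1F^*F$. So the principal symbol of the pseudodifferential operator $F^*F$ is constant on $\Xi$, and we may normalize it to be $1$.

Take test functions $\theta$ on $(0,T)$ and $\zeta$ on $\RR^{m-1}$, with $\|\zeta\|_{L^2}=1$. Put
\[
w_\lambda(x_1,x')=\theta(x_1)\,\lambda^{(m-1)/4}\zeta(\lambda^{1/2}x')\,e^{i\lambda x_m}.
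\]
As $\lambda\to\infty$, these functions tend weakly to zero and concentrate microlocally on $\Xi$. Applying $D_1$ only replaces $\theta$ by $-i\theta'$. Hence
\[
\|Fw_\lambda\|_0\to\|\theta\|_{L^2},\qquad\|AFw_\lambda\|_0\to\|\theta'\|_{L^2}.
\]
Let $v_\lambda=\chi_1\Lambda^{-1/2}Fw_\lambda$, where $\chi_1\in C_c^\infty(O)$ equals $1$ near the projection of the segment. Multiplication by $\chi_1$ changes this function by $O(\lambda^{-\infty})$ in every Sobolev norm. Also $\|v_\lambda\|_0\to0$, since $\Lambda^{-1/2}$ is compact. So (\ref{half}) yields $\|\theta\|_{L^2}\leq c\|\theta'\|_{L^2}$ for all $\theta\in C_c^\infty(0,T)$. The best constant in this inequality is $T/\pi>c$, a contradiction.
\end{proof}

The Misner cylinder of \cite{CM} has a single closed null geodesic, lying in its interior. It therefore admits no well-posed Lagrangian boundary condition, for any potential $V$.

\begin{remark}
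Aperiodicity cannot be omitted. On $S^1\times S^2$ with unit radii and metric $-dt^2+g_{S^2}$, all null geodesics are closed. For $V=\frac12$ the eigenvalues of $P$ are $k^2-l(l+1)+\frac12$, with integers $k$ and $l\geq0$, and $|k^2-l(l+1)|\geq\max(|k|,l)$. So $P^{-1}$ maps $H^s$ to $H^{s+1}$ for all $s$, and it can serve as $G$ for every region.
\end{remark}

\section{Remarks}\label{sec:rem}
\subsection{Comparison with canonical quantization}
Let $M$ be a globally hyperbolic slab between compact space-like Cauchy surfaces, with boundary hypersurfaces $\Sigma_0$ and $\bar\Sigma_1$. By Lemma \ref{lem:compl}, the classical evolution extends to a symplectic isomorphism $T:\HH_{\Sigma_0}\to\HH_{\Sigma_1}$, and $\hat L_M$ is its graph. Suppose that $T$ is implemented by a unitary operator $\mathcal U$, that is, $\mathcal UW(b)=W(Tb)\mathcal U$. This happens, for example, when $T$ intertwines the two polarizations. Then $\psi_0\otimes\bar\psi_1\mapsto\langle\psi_1,\mathcal U\psi_0\rangle$ is an invariant amplitude, hence a non-zero multiple of $Z_M$.

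Theorem \ref{thm:glue} therefore computes the ordinary quantum evolution, up to a scalar, from any smooth triangulation of the slab. The formula has one amplitude for each simplex and one for the skeleton.

\subsection{The little 2-disks operad}
On the Minkowski plane with $V=0$, translations and dilations preserve $\DD$, the forms (\ref{omega}) and the field equation. A polarization of the unit circle can thus be transported to all circles. Each configuration of $n$ disjoint little disks inside the unit disk then has an amplitude on $\bar\FF^{\otimes n}\otimes\FF$, and operadic composition corresponds to (\ref{glue}). This quantizes the relational representation of the operad given in \cite{CM}.

\subsection{Smooth boundary fields}
For a non-trapping region, the symplectic orthogonal of $L_M$ in $\Phi_{\dd M}$ is $\hat L_M\cap\Phi_{\dd M}$. This space is isotropic and contains $L_M$, so it is the unique Lagrangian subspace of $\Phi_{\dd M}$ containing $L_M$. We do not claim that it always equals $L_M$. That is a question of boundary regularity, and the quantum theory does not depend on the answer.

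\subsection{Scope of the construction}
The space $\HH_\Sigma$ is canonical, but the polarization is a choice, and different choices may give inequivalent Fock representations. Like the usual vacuum, a polarization is in general non-local along $\Sigma$. Amplitudes are normalized on the vacuum, so the gluing law is projective and no partition function is defined. Finally, the theory is free, with sources. Local interactions would require renormalization at the cuts, which is not treated here.

\end{document}
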